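\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,scale={0.76,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bR}{\mathbf R}
\newcommand{\Ll}{\mathfrak L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\widetilde Z}

\title[IPDSAW across the collapse transition]{Interacting partially directed self-avoiding walk: fluctuations and scaling limits across the collapse transition}
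\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the interacting partially directed self-avoiding walk (IPDSAW) of length $L$ when the interaction $\beta=\beta_L$ may depend on $L$ and converges to any point of $(0,\infty)$. The behaviour of the polymer is governed by $(\beta_L-\beta_c)L^{2/3}$, where $\beta_c$ is the collapse point.

When this quantity tends to $+\infty$, however slowly, we find the joint Gaussian fluctuations of the horizontal extension and of the two envelopes around the Wulff shape. The result holds under the polymer measure itself. We also prove a local limit theorem and a large deviation principle for the extension. For fixed $\beta$ this answers questions of Carmona and P\'etr\'elis, and shows that the limit they stated for a mixture of polymer measures needs an additional term.

The range is optimal. When $(\beta_L-\beta_c)L^{2/3}$ converges, the limiting shape is random, and we identify it. When it tends to $-\infty$, the extension is Gaussian and the envelopes merge into one Brownian motion. In all three regimes we give an equivalent of the partition function.
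\end{abstract}
\maketitle

\section{Introduction}

The IPDSAW is a model of a polymer in a poor solvent, due to Zwanzig and Lauritzen \cite{ZL}. Its shape in the collapsed phase was found in \cite{CNP}. Carmona and P\'etr\'elis \cite{CP16} studied the fluctuations around this shape at fixed temperature, under a mixture of polymer measures of different lengths. They asked for the fluctuations under the polymer measure, and for a central limit theorem and large deviations for the horizontal extension. We answer these questions, and we let the temperature vary with the length, so that the results also describe how one phase turns into the other.

\subsection{Model}
A configuration of length $L$ is a sequence of vertical stretches $l=(l_1,\dots,l_N)\in\Z^N$ with $N+\sum_i|l_i|=L$. The number $N=N_l\ge1$ is its \emph{horizontal extension}. We write $n=N+1$ and $l_0=l_n=0$. For $\beta>0$ the polymer measure is
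\[
P_{L,\beta}(l)=\frac1{Z_{L,\beta}}\exp\Big(\beta\sum_{i=1}^{N-1}\min(|l_i|,|l_{i+1}|)\,1_{\{l_il_{i+1}<0\}}\Big),
\]
and $\tZ_{L,\beta}=e^{-\beta L}Z_{L,\beta}$ is the excess partition function. For $0\le i\le n$, the \emph{envelopes} $\cE^+_i$ and $\cE^-_i$ are the larger and the smaller of $l_1+\dots+l_{i-1}$ and $l_1+\dots+l_i$.

\subsection{Random walk representation and the three regimes}
Put $r=e^{-\beta/2}$, $c_\beta=\frac{1+r}{1-r}$ and $p(k)=r^{|k|}/c_\beta$. Under $\bP_x$, let $V$ be the random walk started at $x$ whose increments $U_j=V_j-V_{j-1}$ have law $p$, and write $\bP=\bP_0$. The variance of $p$ is $\sigma^2=2r/(1-r)^2$, and
\[
\Ll(h):=\log\bE[e^{hU_1}]=-\log\big(1-\sigma^2(\cosh h-1)\big),\qquad |h|<\beta/2 .
\]
The function $\Ll$ is even and $\Ll''\ge\sigma^2$. We set
\[
G_k=\sum_{j=1}^k|V_j|,\qquad Y_k=\sum_{j=1}^k(-1)^{j-1}U_j,\qquad \delta=\beta-\log c_\beta .
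\]
The following representation is due to Nguyen and P\'etr\'elis \cite{NP}. The formula $V_i=(-1)^{i-1}l_i$ maps the configurations with $N=n-1$ bijectively onto the paths with $V_0=V_n=0$ and $G_n=L+1-n$. Since $\min(|x|,|y|)1_{\{xy<0\}}=\frac12(|x|+|y|-|x+y|)$,
\begin{equation}\label{rep}
\tZ_{L,\beta}\,P_{L,\beta}(l)=e^{\beta-\delta n}\,\bP(V_0,\dots,V_n),\qquad \cE_i^\pm=\tfrac12\big(Y_i\pm|V_i|\big).
\end{equation}
The map $\beta\mapsto\delta$ has a positive derivative, and its zero is the critical point $\beta_c$. The excess free energy $\tilde f(\beta)=\lim L^{-1}\log\tZ_{L,\beta}$ is convex, and it is positive exactly when $\beta<\beta_c$.

Throughout the paper,
\[
\beta=\beta_L\to\beta_*\in(0,\infty),\qquad \theta_L:=\delta(\beta_L)\,L^{2/3}.
\]
The regime is called \emph{extended} if $\theta_L\to-\infty$, \emph{critical} if $\theta_L\to\theta\in\mathbb R$, and \emph{collapsed} if $\theta_L\to+\infty$. Every sequence in a compact subset of $(0,\infty)$ has a subsequence in one of these regimes. Quantities appearing in a limit are evaluated at $\beta_*$. We write $a\asymp b$ when $a/b$ is bounded away from $0$ and $\infty$.

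\section{Main results}

\subsection{Scaling limit of the horizontal extension}
We first define the constants of each regime.

\smallskip\noindent\emph{Extended regime.} For $\mu>0$, the kernel $S_\mu(x,y)=e^{-\mu|x|/2}p(y-x)e^{-\mu|y|/2}$ defines a compact nonnegative operator on $\ell^2(\Z)$. Let $e^{-\varphi(\mu)}$ be its top eigenvalue, and let the probability $\nu$ be the square of the normalized top eigenvector. We take $\mu=\tilde f(\beta)$. Summing \eqref{rep} against $e^{-\mu L}$ shows that $\mu+\varphi(\mu)=-\delta$ (see \cite[Theorem A]{CNP}). We set
\begin{equation}\label{ext}
d=1+\varphi'(\mu),\qquad d_2=-\varphi''(\mu),\qquad m_L=L/d,\qquad s_L^2=m_Ld_2/d^2 .
\end{equation}
We also put $\alpha=(\sigma^2/2)^{1/3}|a_1'|$, where $a_1'$ is the largest zero of $\mathrm{Ai}'$.

\smallskip\noindent\emph{Critical regime.} Let $B^0$ be a standard Brownian bridge and $B$ an independent standard Brownian motion. Put $\cT=(\sigma\int_0^1|B^0|)^{-2/3}$. Let $\mathbb P_\theta$ be the law of $(B^0,B)$ reweighted by $\cT^{1/2}e^{-\theta\cT}$ and normalized.

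\smallskip\noindent\emph{Collapsed regime.} For $0\le h<\beta/2$, put $v_h(u)=\Ll''(h(1-2u))$ and
\begin{gather*}
\Lambda(h)=\int_0^1\Ll(h(1-2u))\,du,\qquad \gamma_h(s)=\int_0^s\Ll'(h(1-2u))\,du,\\
q(h)=\int_0^1\gamma_h=\tfrac12\Lambda'(h),\qquad b_0=\int_0^1v_h,\qquad b_2=\int_0^1(u-\tfrac12)^2v_h(u)\,du .
\end{gather*}
Differentiating $h\Lambda(h)=\int_0^h\Ll$ gives
\begin{equation}\label{ident}
\Lambda+2hq=\Ll,\qquad q'=2b_2,\qquad \Ll'=hb_0=4q+4hb_2 .
\end{equation}
Thus $q$ is an increasing bijection from $[0,\beta/2)$ onto $[0,\infty)$. Put $I(x)=\sup_h(2hx-\Lambda(h))$. For $\beta>\beta_c$ we take for $h$ the positive root of $\Ll(h)=\delta$, that is, $\cosh h=e^{-\beta/2}\cosh\beta$. Then $\gamma_h$ is the Wulff shape of \cite{CNP}. With $q=q(h)$ we set
\begin{equation}\label{col}
\lambda=4h\sqrt q,\qquad m_L=\sqrt{L/q},\qquad s_L^2=\frac{b_2\,m_L}{h\,q\,b_0}.
\end{equation}
Since $q\asymp h\asymp\sqrt\delta$, we have $m_L\asymp L^{1/2}\delta^{-1/4}$, $s_L\asymp L^{1/4}\delta^{-5/8}$ and $\lambda\sqrt L\asymp\theta_L^{3/4}$.

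\begin{theorem}[Partition function]\label{thmZ}\leavevmode
\begin{enumerate}
\item In the extended regime, $\tZ_{L,\beta}\sim\nu(0)\,d^{-1}e^{\beta+\mu(L+1)}$. If $\beta_*=\beta_c$, this is equivalent to $\frac{3e^{\beta_c}}{4\alpha^2}\mu^{2/3}e^{\mu L}$.
\item In the critical regime, $\displaystyle\tZ_{L,\beta}\sim\frac{2e^{\beta_c}}{3\sigma\sqrt{2\pi}}\,\E\big[\cT^{1/2}e^{-\theta\cT}\big]\,L^{-2/3}$.
\item In the collapsed regime, $\displaystyle\tZ_{L,\beta}\sim\frac{e^{\beta+2h}}{\Ll'(h)}\sqrt{\frac\lambda{2\pi}}\;L^{-3/4}e^{-\lambda\sqrt L}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Horizontal extension]\label{thmN}
In the extended regime with \eqref{ext}, and in the collapsed regime with \eqref{col},
\begin{equation}\label{lclt}
\sup_{k}\Big|s_LP_{L,\beta}(N=k)-\frac1{\sqrt{2\pi}}e^{-(k-m_L)^2/(2s_L^2)}\Big|\to0 .
\end{equation}
In the collapsed regime, $N/m_L$ also satisfies a large deviation principle on $(0,\infty)$ with speed $\lambda\sqrt L$ and good rate function
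\[
J(u)=\frac{u\,(\delta+I(q/u^2))}{4hq}-1\quad\text{if }\beta_*>\beta_c,\qquad J(u)=\frac{3u+u^{-3}}4-1\quad\text{if }\beta_*=\beta_c .
\]
\end{theorem}

Large deviations at fixed $\beta<\beta_c$ are treated in Remark \ref{ldpext}.

\subsection{Scaling limit of the vertical extension}
For a sequence $(x_j)_{j=0}^n$, we write $x_{ns}$, $s\in[0,1]$, for its linear interpolation. The symbol $\Rightarrow$ denotes convergence in law for the uniform topology.

Given $h$, put $\phi_0(s)=\int_0^sv_h$ and $\phi_1(s)=\int_0^s(\frac12-u)v_h(u)\,du$. Let $\xi$ be the centered Gaussian process with covariance $\phi_0(s\wedge t)$. Let $\xi^0$ have the law of $\xi$ given $\xi(1)=0$, and let $\xi^c$ have the law of $\xi$ given $\xi(1)=\int_0^1\xi=0$. Let $\xi'$ be a copy of $\xi$ and $\cN$ a standard normal variable, independent of each other and of the preceding processes.

\begin{theorem}[Fluctuations around the Wulff shape]\label{main}
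Assume that $(\beta_L-\beta_c)L^{2/3}\to+\infty$. Then, under $P_{L,\beta_L}$,
\[
\bigg(\frac{N-m_L}{s_L},\ \frac{\cE^+_{ns}-\frac n2\gamma_h(s)}{\sqrt n},\ \frac{\cE^-_{ns}+\frac n2\gamma_h(s)}{\sqrt n}\bigg)_{s\in[0,1]}\Rightarrow\Big(\cN,\ \frac{\xi'+\xi^*}2,\ \frac{\xi'-\xi^*}2\Big),
\]
where
\[
\xi^*=\xi^c-\sqrt{\frac1{b_2}-\frac4{b_0}}\;\cN\,\phi_1 .
\]
\end{theorem}

The covariance of $\xi^*$ is $\phi_0(s\wedge t)-\big(\phi_0(s)\phi_0(t)+4\phi_1(s)\phi_1(t)\big)/b_0$. When $\beta_*=\beta_c$ it equals $\sigma^2\big(s\wedge t-st-st(1-s)(1-t)\big)$. The next theorem shows that the hypothesis of Theorem \ref{main} cannot be weakened.

\begin{theorem}[The other two regimes]\label{other}\leavevmode
\begin{enumerate}
\item In the extended regime, $n^{-1/2}(\cE^+_{ns},\cE^-_{ns})_s\Rightarrow\varsigma(B,B)$ for some $\varsigma=\varsigma(\beta_*)>0$, and $\varsigma(\beta_c)=\sigma/2$.
\item In the critical regime, $\big(L^{-2/3}N,\,n^{-1/2}\cE^+_{ns},\,n^{-1/2}\cE^-_{ns}\big)_s$ converges in law to the triple $\big(\cT,\frac\sigma2(B+|B^0|),\frac\sigma2(B-|B^0|)\big)$ under $\mathbb P_\theta$.
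\end{enumerate}
\end{theorem}

\begin{remark}\label{corr}
Theorem 2.7 of the July 2015 version of \cite{CP16} concerns a fixed $\beta>\beta_c$ and a mixture of the measures $P_{L',\beta}$ with $|L'-L|\le(\log L)^6$. Theorem \ref{main} applies to each of these measures, hence to the mixture, but its limit differs from the one stated there in two ways. The middle line $Y/2$ has steps $\pm U_j/2$, so it converges to $\xi'/2$. More importantly, $\xi^c$ must be replaced by $\xi^*$. Indeed
\[
\int_0^1\frac{|V|_{ns}-n\gamma_h(s)}{\sqrt n}\,ds=\frac{L+1-n-qn^2}{n^{3/2}}
\]
has a nondegenerate limit by \eqref{lclt}, whereas $\int_0^1\xi^c=0$. One obtains $\xi^c$ by centering at the random shape $\gamma_{h'}$ with $q(h')=L/n^2$ (Section \ref{proofmain}).
\end{remark}

\subsection{Discussion and open problems}
Several special cases with $\beta$ fixed were known. For $\beta<\beta_c$, Theorems \ref{thmZ}(1) and \ref{other}(1) are in \cite{CP16}. For $\beta=\beta_c$, the order of $\tZ_{L,\beta}$ and the limit of $N$ were studied in \cite{CP16}, and the limit of the whole path was obtained in \cite{CP19}, in another parametrization. For $\beta>\beta_c$, Theorem \ref{thmZ}(3) is due to Legrand and P\'etr\'elis \cite{LP}; see \cite{APP} for a version with a wall. Their constant reduces to ours through the identity
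\[
(1+e^{-\beta})e^h-e^{\beta/2}(1-e^{-\beta})=e^{-\beta/2}\,\frac{e^{2h}-1}{e^{h+\beta/2}-1}.
\]
Their estimates for a single bead also come close to \eqref{lclt} for fixed $\beta>\beta_c$. The crossover exponent $2/3$ and the Airy function were identified at the level of generating functions in \cite{OPB}; see \cite{Pr} for staircase polygons. To our knowledge, Theorem \ref{main}, the large deviation principle under the full measure, and the statements with $\beta_L\to\beta_c$, $\beta_L\ne\beta_c$, are new.

The obstacle pointed out in \cite{CP16} is the lack of a local limit theorem for the geometric area $G_n$. Near $\beta_c$ there is a second one: $\theta_L$ may diverge arbitrarily slowly, so no estimate may lose even a logarithm of $L$. We use the linear tilt of Dobrushin and Hryniv \cite{DH}, but we apply it to $|V|$ instead of $V$. The resulting kernels are not Markovian. We control them by an energy inequality, in the spirit of the methods of Nash and Davies \cite{Da}. Their Fourier transforms decay at rate $|t|^{2/3}$, a discrete form of enhanced dissipation by a shear flow \cite{BCZ}. No decomposition into beads is needed.

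We do not treat $\beta_L\to\infty$, nor the question on dynamics raised in \cite{CP16}.

\section{Preparation}\label{prep}

Fix $0<\bar h<\beta_*/2$, and let $\beta$ range over a small neighbourhood of $\beta_*$. The constants $c,C>0$ of this section depend only on $\beta_*$ and $\bar h$. We identify kernels on $\Z$ with operators and write $\|\cdot\|_{a\to b}$ for the norm from $\ell^a$ to $\ell^b$.

\subsection{Tilting the geometric area}
For $|g|\le\bar h$, put
\[
p_g(k)=e^{gk-\Ll(g)}p(k),\qquad K_g(x,y)=e^{-\Ll(g)}p(y-x)\,e^{g(|y|-|x|)} .
\]
The kernel $K_g$ is dominated by a summable convolution kernel, and its transpose is $K_{-g}$. Since $p_g(0),p_g(1)\ge c$, the characteristic function of $p_g$ satisfies
\begin{equation}\label{char}
|\hat p_g(\vartheta)|\le e^{-c\sin^2(\vartheta/2)} .
\end{equation}

\begin{lemma}\label{one}
Let $\nabla f(x)=f(x+1)-f(x)$, $\kappa(g)=\sigma^2e^{\Ll(g)}\sinh g$ and $\omega_g(x)=1+e^{-2g|x|}$. Then
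\begin{enumerate}
\item[(i)] $\|K_gf\|_2^2+\sigma^2\|\nabla K_gf\|_2^2\le\|f\|_2^2$ for $f\in\ell^2$;
\item[(ii)] $K_g1=1+\kappa(g)K_g(\cdot,0)$;
\item[(iii)] $K_g\omega_g=\omega_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. A direct computation gives $(1-\frac{\sigma^2}2\Delta)p=1_{\{0\}}$. Hence, for real $f$ and $u=K_gf$,
\[
e^{-g|\cdot|}\big(1-\tfrac{\sigma^2}2\Delta\big)\big(e^{g|\cdot|}u\big)=e^{-\Ll(g)}f .
\]
Take the scalar product with $u$. As $|x+1|-|x|=\pm1$, the left side becomes
\[
(1+\sigma^2)\|u\|_2^2-\sigma^2\cosh g\sum_xu(x)u(x+1)=e^{-\Ll(g)}\|u\|_2^2+\tfrac{\sigma^2}2\cosh g\,\|\nabla u\|_2^2 .
\]
So $\|u\|_2^2+\frac{\sigma^2}2\|\nabla u\|_2^2\le\langle u,f\rangle\le\frac12(\|u\|_2^2+\|f\|_2^2)$, which is (i). For (ii), convolve the identity $(1-\frac{\sigma^2}2\Delta)e^{g|\cdot|}=e^{-\Ll(g)}e^{g|\cdot|}-\sigma^2\sinh g\,1_{\{0\}}$ with $p$. For (iii), note that $e^{g|x|}\omega_g(x)=2\cosh(gx)$.
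\end{proof}

Call $\bg=(g_1,\dots,g_k)$ \emph{admissible} if it is a non-increasing arithmetic progression in $[-\bar h,\bar h]$, and put $\Pi_\bg=K_{g_1}\cdots K_{g_k}$. The transpose of $\Pi_\bg$ corresponds to $(-g_k,\dots,-g_1)$, which is also admissible.

\begin{proposition}\label{nash}
For every admissible $\bg$ of length $k$,
\[
\Pi_\bg1\le C,\qquad \|\Pi_\bg\|_{2\to\infty}+\|\Pi_\bg\|_{1\to2}\le Ck^{-1/4}.
\]
If $g_k\ge0$, then
\begin{equation}\label{zero}
\sup_x\Pi_\bg(x,0)\le Ck^{-1/2}e^{-cg_1^2k}.
\end{equation}
If $g_k>0$, then
\begin{equation}\label{ratio}
\Pi_\bg1\le2g_1/g_k .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} For $0<g'\le g$ we have
\[
\omega_{g'}-\omega_g\le2(g-g')|x|e^{-2g'|x|}\le g/g'-1 ,
\]
so $\omega_{g'}\le(g/g')\omega_g$. Since $1\le\omega_g\le2$, iterating Lemma \ref{one}(iii) gives \eqref{ratio}.

\emph{Step 2.} Let $\|f\|_2=1$ and $u_j=K_{g_{j+1}}\cdots K_{g_k}f$. By Lemma \ref{one}(i), $\|u_j\|_2\le1$ and $\sigma^2\sum_{j<k}\|\nabla u_j\|_2^2\le1$. For some $j<k$ we therefore have $\|u_j\|_\infty^2\le2\|u_j\|_2\|\nabla u_j\|_2\le Ck^{-1/2}$. It follows that
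\begin{equation}\label{smooth}
\|\Pi_\bg\|_{2\to\infty}\le Ck^{-1/4}\max_{0\le j<k}\|K_{g_1}\cdots K_{g_j}1\|_\infty .
\end{equation}

\emph{Step 3.} Suppose that $g_k=-g_1$ and $k\ge2$. The first $\lceil k/4\rceil$ terms of $\bg$ lie in $[g_1/2,g_1]$. By \eqref{ratio} and \eqref{smooth}, their product has $2\to\infty$ norm at most $Ck^{-1/4}$. (If $g_1=0$, use $K_01=1$ in place of \eqref{ratio}.) By transposition, the product of the last $\lceil k/4\rceil$ factors has $1\to2$ norm at most $Ck^{-1/4}$. The other factors contract $\ell^2$. Hence $\Pi_\bg(x,y)\le Ck^{-1/2}$, a bound which is trivial for $k=1$.

\emph{Step 4.} Suppose that $g_k\ge0$, and let $\bar g=(g_1+g_k)/2\ge g_1/2$. Subtracting a constant from all the tilts only produces boundary terms:
\[
\Pi_\bg(x,0)=e^{-\bar g|x|}\exp\Big(\sum_j\big[\Ll(g_j-\bar g)-\Ll(g_j)\big]\Big)\,\Pi_{\bg-\bar g}(x,0).
\]
We have $\sum_j\Ll'(g_j-\bar g)=0$ and $\Ll''\ge\sigma^2$, so the sum in the exponent is at most $-\sigma^2k\bar g^2/2$. Step 3 now gives \eqref{zero}.

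\emph{Step 5.} For any admissible $\bg$, Lemma \ref{one}(ii) gives
\begin{equation}\label{mass}
\Pi_\bg1(x)=1+\sum_{j=1}^k\kappa(g_j)\,\Pi_{(g_1,\dots,g_j)}(x,0).
\end{equation}
The terms with $g_j\le0$ are nonpositive. By \eqref{zero}, the others add up to at most $Cg_1\sum_jj^{-1/2}e^{-cg_1^2j}\le C$. Thus $\Pi_\bg1\le C$. The norm bounds follow from \eqref{smooth} and transposition.
\end{proof}

\subsection{Fourier estimates}
Let $\Pi^t_\bg$ be the product of the kernels $K_{g_j}(x,y)e^{it|y|}$. It is obtained from $\Pi_\bg$ by multiplying the weight of each path by $e^{itG_k}$.

\begin{proposition}\label{fourier}
For every admissible $\bg$ of length $k$ and every $|t|\le\pi$,
\[
\sup_{x,y}|\Pi^t_\bg(x,y)|\le Ck^{-1/2}e^{-ck|t|^{2/3}} .
\]
\end{proposition}

\begin{proof}
For $t=0$ this follows from Proposition \ref{nash}, so let $t\neq0$. Let $M$ be a large integer and $\ell=\lceil M|t|^{-2/3}\rceil$. We claim that a product of $(M+1)\ell$ consecutive factors whose tilts have the same sign has $2\to2$ norm at most $\frac12$.

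The claim implies the proposition. Cut the product into three nearly equal parts. The outer parts have $2\to\infty$ and $1\to2$ norms at most $Ck^{-1/4}$, by Proposition \ref{nash}. The middle part is a product of contractions, and it contains at least $ck|t|^{2/3}-2$ disjoint blocks to which the claim applies.

To prove the claim we may assume, by transposition, that the tilts are nonnegative. Write the block as $AA'$, where $A$ has $\ell$ factors, with tilts $g_1,\dots,g_\ell$. Let $A^{\rm lin}$ be the product of the kernels $p_{g_j}(y-x)e^{ity}$, $j\le\ell$. In Fourier variables each of these is a multiplier composed with a shift by $t$. By \eqref{char},
\[
\|A^{\rm lin}\|_{2\to2}\le\sup_\vartheta\exp\Big(-c\sum_{j=1}^\ell\sin^2\frac{\vartheta+jt}2\Big)\le e^{-c\min(\ell,\ell^3t^2)}\le e^{-cM}.
\]
For the middle inequality, pair $j$ with $j+j'$, where $j'=\min(\lfloor\ell/2\rfloor,\lfloor\pi/|t|\rfloor)$, and use $\sin^2a+\sin^2b\ge\frac12\sin^2(a-b)$.

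Define a kernel $E$ by
\[
A(x,y)=1_{\{x>0\}}A^{\rm lin}(x,y)+1_{\{x<0\}}A^{\rm lin}(-x,-y)+E(x,y).
\]
Let $x>0$. A path which stays positive has the same weight in $A$ and in $A^{\rm lin}$, so only paths which enter $(-\infty,0]$ contribute to $E(x,\cdot)$. For the walk with steps $p_{g_j}$, whose means are nonnegative, this event has probability at most $C\ell/x^2$, by Kolmogorov's inequality. To bound the weight of the same event in $A$, stop at the entrance time. For the entrance step from $z>0$,
\[
\sum_{y\le0}K_g(z,y)=\frac{1-re^{-g}}{1-re^{g}}\sum_{y\le0}p_g(y-z)\le C\sum_{y\le0}p_g(y-z).
\]
The remaining steps have total weight at most $C$, by Proposition \ref{nash}. The case $x<0$ is symmetric. Therefore $\sum_y|E(x,y)|\le C\min(1,\ell/x^2)$ for all $x$, and so $\|E\|_{\infty\to2}\le C\ell^{1/4}$. Since $\|A'\|_{2\to\infty}\le C(M\ell)^{-1/4}$, we obtain
\[
\|AA'\|_{2\to2}\le2e^{-cM}+CM^{-1/4}.
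\]
This is at most $\frac12$ for $M$ large.
\end{proof}

Given $n$ and $h\in[0,\bar h]$, we use the admissible sequence $h_j=h\,(n+1-2j)/n$, $1\le j\le n$. On paths with $V_0=V_n=0$, define a finite measure by
\begin{equation}\label{Q}
\Q(V)=\prod_{j=1}^nK_{h_j}(V_{j-1},V_j)=\exp\Big(\frac{2h}nG_n-\sum_j\Ll(h_j)\Big)\bP(V).
\end{equation}
The second equality is a summation by parts. By the midpoint rule,
\[
n\Lambda(h)-C/n\le\sum_j\Ll(h_j)\le n\Lambda(h).
\]
For $\Re z\ge0$ we also put $T_z(x,y)=p(y-x)e^{-z|y|}$, so that $T_z^n(x,y)=\bE_x[e^{-zG_n};V_n=y]$.

\begin{corollary}\label{bounds}
For $n\ge1$, $a\ge0$, $h\in[0,\bar h]$, $\mu\in[0,1]$ and $|t|\le\pi$,
\begin{align}
\bP(V_n=0,G_n=a)&\le Cn^{-2}e^{n\Lambda(h)-2ha/n},\label{up1}\\
|T^n_{\mu-it}(x,y)|&\le Cn^{-1/2}e^{-cn|\mu-it|^{2/3}},\label{up2}\\
\bP(V_n=0,G_n=a)&\le Cn^{-2}\min\big(e^{-ca/n^{3/2}},\,e^{\mu a-cn\mu^{2/3}}\big).\label{up3}
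\end{align}
\end{corollary}

\begin{proof}
Fourier inversion and Proposition \ref{fourier} give $\Q(G_n=a)\le Cn^{-2}$, which yields \eqref{up1}.

For $\mu=0$, \eqref{up2} is Proposition \ref{fourier} with $\bg=0$. Now $z\mapsto T_z^n(x,y)$ is bounded, analytic in $\Re z>0$, continuous up to the boundary and $2\pi i$-periodic. So its log-modulus lies below the Poisson integral of its boundary values. Seen from $z=\mu-it$, the set $\{is:|z|/4\le|s|\le\pi\}$ has harmonic measure at least $c$. This proves \eqref{up2}.

For \eqref{up3}, take $h=\bar h/\sqrt n$ in \eqref{up1}, and apply Fourier inversion to \eqref{up2}.
\end{proof}

\subsection{Bridges}\label{bridges}
The laws that we consider on paths from $0$ to $0$ are invariant under the time reversal $V_j\mapsto V_{n-j}$. This map changes $Y_k$ into $\pm(Y_n-Y_{n-k})$, and $\gamma_h(1-s)=\gamma_h(s)$. Hence the oscillation of each rescaled process on $[s,1]$ has the same law as on $[0,1-s]$. To prove convergence to a continuous limit on $[0,1]$, it is therefore enough to test \emph{early functionals}. By this we mean bounded continuous functionals which depend only on the restriction to $[0,s]$, for some $s<1$.

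Under $\bP_{n,h}$, let $V_0=0$ and let the $U_j$ be independent with laws $p_{h_j}$. Put
\[
X^n(s)=n^{-1/2}\big(V_{ns}-n\gamma_h(s)\big),\qquad Y^n(s)=n^{-1/2}Y_{ns}.
\]

\begin{lemma}\label{bridge}
Let $n\to\infty$, $\beta\to\beta_*$ and $h\to h_*\in[0,\bar h]$. Then $\sqrt n\,\bP_{n,h}(V_n=0)\to(2\pi b_0)^{-1/2}$, and $(X^n,Y^n)\Rightarrow(\xi^0,\xi')$ under $\bP_{n,h}(\cdot\,|\,V_n=0)$.
\end{lemma}

\begin{proof}
The argument is the classical one, see \cite{DH,CP16}. The sequences $\Ll'(h_j)$ and $\Ll''(h_j)$ have bounded variation. So $V_k$ has mean $n\gamma_h(k/n)+O(1)$, the mean of $Y_k$ is $O(1)$, and $\mathrm{Cov}(V_k,Y_k)=O(1)$. The invariance principle for independent increments gives $(X^n,Y^n)\Rightarrow(\xi,\xi')$ under $\bP_{n,h}$.

By \eqref{char}, the local limit theorem holds for $V_n-V_{\lceil sn\rceil}$, $0\le s<1$. For $s=0$ this is the first assertion. For $s>0$ it shows that the density of the conditioned law on $[0,s]$ is uniformly close to the corresponding Gaussian density, which is a bounded continuous function of $X^n(s)$. This gives convergence for early functionals.
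\end{proof}

For $h=0$ the same proof, with the order of the increments reversed, treats bridges with any endpoints of order $\sqrt n$.

\section{Scaling limits in the extended regime}\label{secext}

Here $\mu=\tilde f(\beta)\to\mu_*=\tilde f(\beta_*)$, and $\mu_*=0$ exactly when $\beta_*=\beta_c$. We set
\[
\eps=\mu^{1/3},\qquad \ell=\lceil\eps^{-2}\rceil,\qquad \psi=e^{\mu|\cdot|/2}\sqrt\nu .
\]
Then $T_\mu\psi=e^{-\varphi(\mu)}\psi$ and $\|\psi\|_2\le e^{\varphi(\mu)}$. The corresponding eigenprojection is $\sP_\mu(x,y)=\psi(x)\psi(y)e^{-\mu|y|}$. The kernel
\[
R(x,y)=e^{\varphi(\mu)}T_\mu(x,y)\psi(y)/\psi(x)
\]
is Markovian and reversible for $\nu$. It is nonnegative on $L^2(\nu)$, being conjugate to $e^{\varphi(\mu)}S_\mu$. Let $\bR_x$ be the law of this chain started at $x$. Since $\mu+\varphi(\mu)=-\delta$, formula \eqref{rep} becomes
\begin{equation}\label{doob}
\tZ_{L,\beta}\,P_{L,\beta}(l)=e^{\beta+\mu(L+1)}\,\bR_0(V_0,\dots,V_n).
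\end{equation}
We apply the spectral method for local limit theorems, with estimates that are uniform as $\mu\to0$.

\subsection{Spectral estimates}

\begin{lemma}\label{spec}
There is $\rho>0$ such that the following holds for large $L$.
\begin{enumerate}
\item[(a)] The function $\varphi$ and the eigenprojection $\sP_z$ extend analytically to $|z-\mu|\le\rho\mu$, and $|\varphi|\le C\eps^2$ there. Moreover $\varphi'(\mu)\asymp\eps^{-1}$, $d_2\asymp\eps^{-4}$, and $\psi(x)\asymp\eps^{1/2}$ for $|x|\le K/\eps$, for each fixed $K$.
\item[(b)] In this disc, $|\sP_z(x,y)|\le C\eps$ and $\|\sP_z(x,\cdot)\|_2\le C\eps^{1/2}$. For $n\ge2\ell$, the kernel $e^{n\varphi(z)}T_z^n-\sP_z$ satisfies the same two bounds with an extra factor $e^{-cn\eps^2}$.
\item[(c)] For real $\mu'$ with $|\mu'-\mu|\le\rho\mu/2$, for $|t|\le\pi$ and for $n\ge2\ell$,
\[
|T^n_{\mu'-it}(x,y)|\le C\eps\exp\big(-n\varphi(\mu')-cn\min(\eps^{-4}t^2,|t|^{2/3})\big).
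\]
\item[(d)] If $\mu_*=0$, then $\varphi(\mu)\sim\alpha\eps^2$, $\varphi'(\mu)\sim2\alpha/(3\eps)$ and $\nu(0)\sim\eps/(2\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case $\mu_*>0$.} The compact operator $T_z$ is norm-continuous in $(\beta,z)$ and analytic in $z$. Its dominant eigenvalue at $z=\mu_*$ is simple, by the Perron--Frobenius theorem. Analytic perturbation theory \cite[Chapter VII]{Ka} gives (a) and (b). Here $\varphi'(\mu)=\nu(|\cdot|)>0$. Also $d_2>0$, because with $f=|\cdot|-\nu(|\cdot|)$ we have
\[
d_2=\langle f,(1+R)(1-R)^{-1}f\rangle_\nu\ge\langle f,f\rangle_\nu .
\]
For small $t$, (c) follows from (b) and a Taylor expansion. For the other $t$ it suffices, by compactness, to check that $T_{\mu_*-it}$ has spectral radius less than $e^{-\varphi(\mu_*)}$. Suppose that it has an eigenvector $f$ whose eigenvalue has modulus at least $e^{-\varphi(\mu_*)}$. Then equality holds in $|T_{\mu_*-it}f|\le T_{\mu_*}|f|$. So $e^{it|\cdot|}f$ has constant argument and does not vanish. The eigenvalue equation shows that $f$ has constant argument too, whence $t=0$.

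\emph{Case $\mu_*=0$.} Let $\zeta$ range over $\mathcal K=[\frac12,2]+i[-K,K]$, and put
\[
k_\zeta(x,y)=\eps^{-1}T^\ell_{\mu\zeta}(\lfloor x/\eps\rfloor,\lfloor y/\eps\rfloor),\qquad x,y\in\mathbb R .
\]
The operator with this kernel on $L^2(\mathbb R)$ is unitarily equivalent to $T^\ell_{\mu\zeta}\oplus0$. By the invariance principle for bridges, $k_\zeta$ converges, locally uniformly in $(\zeta,x,y)$, to the Feynman--Kac kernel $k^*_\zeta$ of $\exp(\frac{\sigma^2}2\partial^2-\zeta|x|)$. Keep the factor $e^{-\mu\Re\zeta\,G}$ on the first half of the path only, and use the local limit bound on the second half. With Doob's inequality this gives, for $x,y\in\Z$,
\[
|T^\ell_{\mu\zeta}(x,y)|\le C\eps\,e^{-c\eps|x|}\,\bE\big[e^{C\eps\max_{j\le\ell}|V_j|}\big]\le C\eps\,e^{-c\eps|x|}.
\]
By time reversal the same bound holds with $y$ in place of $x$. Hence $|k_\zeta(x,y)|\le Ce^{-c(|x|+|y|)}$. So $k_\zeta\to k^*_\zeta$ in Hilbert--Schmidt norm, and the rows and columns converge in $L^2$.

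The operator $-\frac{\sigma^2}2\partial^2+|x|$ has simple eigenvalues $\alpha=\alpha_0<\alpha_1<\cdots$, with $\alpha_i\asymp(i+1)^{2/3}$. Its normalized ground state $\Psi>0$ satisfies $\Psi(0)^2=1/(2\alpha)$, as one sees by multiplying the eigenvalue equation by $\Psi'$ and integrating over $(0,\infty)$. By scaling, for $\zeta>0$ and $j\ge2$,
\[
\mathrm{Tr}\,(k_\zeta^*)^j=\sum_ie^{-j\alpha_i\zeta^{2/3}}.
\]
This extends analytically to $\Re\zeta>0$, and these traces determine the nonzero eigenvalues with their multiplicities. So $k^*_\zeta$ has the simple dominant eigenvalue $e^{-\alpha\zeta^{2/3}}$ for every $\zeta\in\mathcal K$.

By perturbation theory, $T^\ell_{\mu\zeta}$ has a simple dominant eigenvalue for large $L$, with a gap that is uniform on $\mathcal K$. Its rank-one projection $\sP_{\mu\zeta}$ commutes with $T_{\mu\zeta}$. This defines the analytic extension of $\varphi$, and $\ell\varphi(\mu\zeta)\to\alpha\zeta^{2/3}$ together with all derivatives. Since $\|T_z\|_{2\to2}\le1$, we get for all $j\ge0$
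\[
\|e^{j\varphi(z)}T_z^j(1-\sP_z)\|_{2\to2}\le Ce^{-cj\eps^2},\qquad z\in\mu\mathcal K .
\]
Multiply on both sides by $T_z^\ell$, whose rows and columns have $\ell^2$ norm at most $C\eps^{1/2}$. This proves (b) on all of $\mu\mathcal K$. In the same way, $\eps^{-1}\sP_\mu(\lfloor x/\eps\rfloor,0)\to\Psi(x)\Psi(0)$ locally uniformly, which completes (a) and (d).

For $|t|\le K\mu$, (c) follows from (b) and the convergence of $\ell\varphi(\mu\zeta)$. Indeed $\varphi$ is real on the real axis, and $\Re\,\zeta^{2/3}-(\Re\zeta)^{2/3}\ge c(\Im\zeta)^2$ on $\mathcal K$. For $|t|\ge K\mu$, (c) follows from \eqref{up2} if $K$ was chosen large, because $\varphi(\mu')\le2\alpha\eps^2$ when $\rho\le\frac12$.
\end{proof}

In particular $|\delta|\asymp\eps^2$, so $\theta_L\to-\infty$ means that $\mu L\to\infty$. Moreover
\[
m_L\asymp\eps^{-2}\mu L,\qquad s_L\asymp\eps^{-2}\sqrt{\mu L}.
\]

\subsection{Proof of Theorem \ref{thmZ}(1) and of \eqref{lclt}}
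Put $u_n(x,k)=\bR_x(V_n=0,\,n+G_n=k)$ and $u=\sum_{n\ge1}u_n$. Then
\[
u_n(x,k)=\frac{\psi(0)}{\psi(x)}\,\frac{e^{n\varphi(\mu)}}{2\pi}\int_{-\pi}^\pi e^{-it(k-n)}\,T^n_{\mu-it}(x,0)\,dt .
\]
Let $n\eps^2\to\infty$ and $t=\tau/\sqrt{nd_2}$. For fixed $\tau$, Lemma \ref{spec}(a), (b) and Cauchy's estimates give
\[
e^{n\varphi(\mu)}T^n_{\mu-it}(x,0)=e^{itn\varphi'(\mu)-\tau^2/2}\big(\psi(x)\psi(0)+o(\eps)\big).
\]
Lemma \ref{spec}(c) provides domination. Hence, uniformly in $k$ and in $|x|\le K/\eps$,
\begin{equation}\label{llte}
u_n(x,k)=\frac{\nu(0)}{\sqrt{2\pi nd_2}}\Big(e^{-(k-nd)^2/(2nd_2)}+o(1)\Big).
\end{equation}
Summing over $|n-k/d|\le K's_L$ and letting $K'\to\infty$, we obtain
\begin{equation}\label{lowu}
u(x,k)\ge(1-o(1))\,\nu(0)/d\qquad\text{for }k\asymp L,\ |x|\le K/\eps .
\end{equation}

We now bound the tails. For $n\ge2\ell$ and $a=L+1-n$, Fourier inversion at $\mu'$ and Lemma \ref{spec}(c) give
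\[
u_n(0,L+1)\le C\eps^3n^{-1/2}\exp\big((\mu'-\mu)a-n(\varphi(\mu')-\varphi(\mu))\big).
\]
Take $\mu'=\mu(1\pm(\mu L)^{-1/2})$. The exponent equals $(\mu'-\mu)(L+1-nd)+O(n/m_L)$, and $|\mu'-\mu|d\asymp1/s_L$. With the appropriate sign, and since $s_L=o(m_L)$,
\[
u_n(0,L+1)\le C\eps^3n^{-1/2}e^{-c|n-m_L|/s_L}.
\]
For $n<2\ell$, \eqref{up3} gives $u_n(0,L+1)\le Ce^{-\mu L}L^{-4/3}\le C\eps^4e^{-\mu L}$. Together with \eqref{llte}, these bounds yield
\begin{equation}\label{renew}
u(0,L+1)\sim\nu(0)/d .
\end{equation}
By \eqref{doob}, they also yield \eqref{lclt}. Theorem \ref{thmZ}(1) follows from \eqref{doob}, \eqref{renew} and Lemma \ref{spec}(d). \qed

\subsection{Proof of Theorem \ref{other}(1)}
We show that, under $\bR_\nu$ and with $m=\lceil m_L\rceil$,
\begin{equation}\label{stat}
m^{-1/2}(V_{ms},Y_{ms})_{s\in[0,1]}\Rightarrow(0,2\varsigma B).
\end{equation}
We then transfer this limit to the polymer measure.

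\emph{Step 1: the middle line.} By the Cauchy--Schwarz inequality, $\bR_\nu(U_1=k)\le e^{\varphi(\mu)}p(k)$, so $U_1^2$ is uniformly integrable. Let $D(x)=\bR_x[U_1]$ and $\chi=(1+R)^{-1}D$. Since $R\ge0$, we have $\|\chi\|_\nu\le\|D\|_\nu$. The variables $\eta_j=U_j-\chi(V_{j-1})-\chi(V_j)$ are stationary martingale differences, and
\[
Y_k=\sum_{j\le k}(-1)^{j-1}\eta_j+\chi(V_0)+(-1)^{k-1}\chi(V_k).
\]

Suppose that $\mu_*=0$. The relative entropy of $R(x,x+\cdot)$ with respect to $p$, averaged over $\nu$, is $\varphi(\mu)-\mu\,\nu(|\cdot|)$, because the term $\log(\psi(V_1)/\psi(V_0))$ has mean zero by reversibility. It therefore tends to $0$. Pinsker's inequality and uniform integrability give $\|D\|_\nu\to0$ and $\bR_\nu[\eta_1^2\,|\,V_0]\to\sigma^2$ in $L^1$. In this case we put $4\varsigma^2=\sigma^2$.

Suppose that $\mu_*>0$. Then $\sqrt\nu$, $D\sqrt\nu$ and $\chi\sqrt\nu$ converge in $\ell^2$, and the spectral gap of $R$ stays positive. So the averages of the conditional variances of the $\eta_j$ converge in probability to $4\varsigma^2:=\lim\bR_\nu[\eta_1^2]$. This limit is positive, since $y-x=\chi(x)+\chi(y)$ cannot hold for all $x,y$.

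In both cases $\eta_1^2$, $D(V_0)^2$ and $\chi(V_0)^2$ are uniformly integrable. Hence $\max_{k\le m}(|D(V_k)|+|\chi(V_k)|)=o(\sqrt m)$ in probability, and the martingale invariance principle gives the limit of $Y$.

\emph{Step 2: the profile.} Following Lyons and Zheng \cite{LZ}, write
\[
2(V_k-V_0)=\sum_{j\le k}\big(U_j-D(V_{j-1})\big)+\sum_{j\le k}\big(U_j+D(V_j)\big)+D(V_0)-D(V_k).
\]
The first sum is a martingale. By reversibility, the terms of the second sum are backward martingale differences. The increments are stationary with uniformly integrable squares, so both sums are tight in $C[0,1]$ on the scale $\sqrt m$. Finally $\nu(|\cdot|)=\varphi'(\mu)\asymp\eps^{-1}=o(\sqrt m)$. This proves \eqref{stat}.

\emph{Step 3: transfer.} Lemma \ref{spec}(b) gives $\|R^j(0,\cdot)-\nu\|_1\le Ce^{-cj\eps^2}$ for $j\ge2\ell$. It also gives $\psi\le C\psi(0)$, so the first $K\ell=o(m)$ steps under $\bR_0$ have a density at most $C_K$ with respect to $\bP$. Hence \eqref{stat} holds under $\bR_0$.

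Fix $0<s<1$ and $k=\lceil sm\rceil$. Under $\bR_0$ the variable $\eps V_k$ is tight. With $\mu'=\mu(1-(\mu L)^{-1/2})$, Lemma \ref{spec}(a) and (b) give
\[
\bR_0\big[e^{(\mu-\mu')(k+G_k-kd)}\big]=e^{k\varphi(\mu)-k(\mu-\mu')\varphi'(\mu)}\,\frac{T^k_{\mu'}\psi(0)}{\psi(0)}\le C .
\]
As $(\mu-\mu')L\to\infty$, we have $k+G_k\le(1+s)L/2$ with probability tending to one. By \eqref{doob}, the law of $(V_0,\dots,V_k)$ under $P_{L,\beta}(\,\cdot\,;n>k)$ has density
\[
u(V_k,L+1-k-G_k)\,/\,u(0,L+1)
\]
with respect to $\bR_0$. By \eqref{lowu} and \eqref{renew}, this density is at least $1-o(1)$ with probability tending to one. So the two laws are asymptotically equal in total variation. Since $n/m\to1$ in probability, we obtain convergence for early functionals, and Section \ref{bridges} concludes the proof. \qed

\begin{remark}\label{ldpext}
For fixed $\beta<\beta_c$, the variable $N/L$ satisfies a large deviation principle with speed $L$. Indeed, for $y\in\mathbb R$ the sequence $k\mapsto\sum_ne^{-yn}\bP(V_n=0,\,n+G_n=k)$ is supermultiplicative. Let $\mathsf f(y)$ be its exponential growth rate. For $y<0$, its generating function shows that $\mathsf f+\varphi(\mathsf f)=-y$. For $y\ge0$ we have $\mathsf f(y)=0$, by considering a nearly square configuration. Since $\varphi(\mu)\ge c\mu^{2/3}$ near $0$ by \eqref{up2}, $\mathsf f$ is differentiable on $\mathbb R$. By \eqref{rep}, $L^{-1}\log E_{L,\beta}[e^{tN}]\to\mathsf f(\delta-t)-\mathsf f(\delta)$, and the G\"artner--Ellis theorem applies.
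\end{remark}

\section{Fluctuations around the Wulff shape}\label{seccol}

\subsection{Outline of the proof}
The main step is the following local theorem for the geometric area. It covers the whole range $n^{3/2}\ll a\le Cn^2$. Put $W^n(s)=n^{-1/2}(|V|_{ns}-n\gamma_h(s))$.

\begin{proposition}\label{area}
Let $n\to\infty$, $\beta\to\beta_*$ and $0<h\to h_*<\beta_*/2$, with $nh^2\to\infty$. Let $a=n^2q(h)+o(n^{3/2})$ be an integer. Then
\[
\bP(V_n=0,G_n=a)\sim\frac{e^{n\Lambda(h)-2ha/n}}{\pi n^2\sqrt{b_0b_2}},
\]
and $(W^n,Y^n)\Rightarrow(\xi^c,\xi')$ under $\bP(\cdot\,|\,V_n=0,G_n=a)$.
\end{proposition}

We first show that $\Q$ is close in total variation to the sum of the tilted bridge and its mirror image. Proposition \ref{fourier} turns this into a local statement. We then sum over the horizontal extension.

\subsection{Proof of Proposition \ref{area}}

\begin{lemma}\label{tv}
Under the assumptions of Proposition \ref{area},
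\[
\Q[F]=2\,\bE_{n,h}[F;V_n=0]+o(n^{-1/2}),
\]
uniformly over functions $F$ with $|F|\le1$ and $F(-V)=F(V)$.
\end{lemma}

\begin{proof}
Put $f_j(y)=\Pi_{(h_1,\dots,h_j)}(0,y)$, $k=\lfloor n/2\rfloor$ and $j_0=\lceil\sqrt n/h\rceil$. Then $j_0=o(n)$ and $h^2j_0\to\infty$. For $j\in\{k,n-k\}$, use \eqref{ratio} up to time $j_0$, and \eqref{mass} and \eqref{zero} afterwards:
\[
\|f_j\|_1\le\frac{2h_1}{h_{j_0}}+Ch\sum_{i>j_0}i^{-1/2}e^{-ch^2i}=2+o(1).
\]
For a path from $0$ with $V_j>0$,
\[
\sum_{i\le j}h_i(|V_i|-|V_{i-1}|)=h_jV_j+\frac{2h}n\sum_{i<j}|V_i|\ge\sum_{i\le j}h_iU_i .
\]
Since $f_j$ is even, it follows that
\[
f_j(y)\ge\hat f_j(y):=\bP_{n,h}(V_j=|y|)\,1_{\{y\ne0\}}.
\]
By Chebyshev's inequality, $\bP_{n,h}(V_j\le0)\le C/(nh^2)\to0$. Thus $\|\hat f_j\|_1\to2$, and so $\|f_j-\hat f_j\|_1\to0$. Moreover $f_j\le Cn^{-1/2}$ by Proposition \ref{nash}. Cutting at time $k$ and using $h_{n+1-i}=-h_i$, we find
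\begin{align*}
\Q[1]=\sum_yf_k(y)f_{n-k}(y)&=\sum_y\hat f_k(y)\hat f_{n-k}(y)+o(n^{-1/2})\\
&=2\,\bP_{n,h}(V_n=0,V_k>0)+o(n^{-1/2}).
\end{align*}

On the other hand $G_n\ge\sum_jV_j$, so \eqref{Q} shows that $\Q\ge\bP_{n,h}$ pointwise on $\{V_n=0\}$. As $\Q$ is symmetric, it dominates the sum of the restriction of $\bP_{n,h}$ to $\{V_n=0,V_k>0\}$ and of its mirror image. We have just seen that the total masses differ by $o(n^{-1/2})$. It remains to note that
\[
\bP_{n,h}(V_n=0,V_k\le0)\le Cn^{-1/2}\,\bP_{n,h}(V_k\le0)=o(n^{-1/2}).\qedhere
\]
\end{proof}

Let $F$ be an early functional, depending on $[0,s]$. The map $V\mapsto-V$ changes $(W^n,Y^n)$ into $(W^n,-Y^n)$, and the limit has the same symmetry. So we may assume that $F$ is even in its second argument. By Fourier inversion,
\begin{equation}\label{inv}
n^2\,\Q[F(W^n,Y^n);G_n=a]=\frac1{2\pi}\int_{|\tau|\le\pi n^{3/2}}\sqrt n\,\Q\big[F(W^n,Y^n)\,e^{i\tau(G_n-a)/n^{3/2}}\big]\,d\tau .
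\end{equation}
Cut the path at time $\lceil sn\rceil$. The first part has total weight at most $C$ by Proposition \ref{nash}, and Proposition \ref{fourier} applies to the second part. The integrand is therefore bounded by $C_Fe^{-c_s|\tau|^{2/3}}$.

We now find its limit. We have $(G_n-a)/n^{3/2}=\int_0^1W^n+o(1)$. Under $\bP_{n,h}(\cdot\,|\,V_n=0)$, the process $X^n$ converges to a continuous process vanishing at $0$ and $1$, while $\sqrt n\,\gamma_h(u)\ge\sigma^2h\sqrt n\,u(1-u)$ and $h\sqrt n\to\infty$. So the negative part of $V$ is uniformly $o(\sqrt n)$, and $\|W^n-X^n\|_\infty\to0$ in probability. By Lemmas \ref{tv} and \ref{bridge}, the integrand in \eqref{inv} converges to
\[
\frac2{\sqrt{2\pi b_0}}\,\E\big[F(\xi^0,\xi')\,e^{i\tau\Theta}\big],\qquad\Theta=\int_0^1\xi^0 .
\]
Since $v_h$ is symmetric about $\frac12$, the variable $\Theta$ is centered Gaussian with variance $b_2$, and $\mathrm{Cov}(\xi^0(u),\Theta)=\phi_1(u)$. Thus $\xi^0=\xi^c+\Theta\phi_1/b_2$, with $\xi^c$ independent of $\Theta$. The expectation above is the Fourier transform of the continuous function
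\[
y\mapsto(2\pi b_2)^{-1/2}e^{-y^2/(2b_2)}\,\E\big[F(\xi^c+y\phi_1/b_2,\xi')\big].
\]
Dominated convergence and Fourier inversion at $y=0$ give
\[
n^2\,\Q[F(W^n,Y^n);G_n=a]\to\frac{\E[F(\xi^c,\xi')]}{\pi\sqrt{b_0b_2}} .
\]
By \eqref{Q}, the measure $\Q$ is a constant multiple of $\bP$ on $\{V_n=0,G_n=a\}$. The choice $F=1$ gives the first assertion, and general $F$ gives the second. \qed

\subsection{Proof of Theorems \ref{thmZ}(3) and \ref{thmN} in the collapsed regime}
From now on $\Ll(h)=\delta$, $q=q(h)$ and $m=m_L$. We put
\[
\lambda_L=\lambda\sqrt L=4hqm\asymp mh^2,
\]
which tends to infinity. By \eqref{rep}, $\tZ_{L,\beta}=\sum_nw_n$, where
\[
w_n=e^{\beta-\delta n}\,\bP(V_n=0,G_n=L+1-n).
\]

\emph{Step 1: tails.} By \eqref{ident}, $\Lambda(h)\le\delta$ and $\lambda_L\le2\delta m$. Apply \eqref{up1} with tilt $0$ and with tilt $h$:
\[
w_n\le Cn^{-2}\min\big(e^{-\lambda_Ln/(2m)},\,e^{-\lambda_Lm/(2n)}\big).
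\]
Consequently, with $C$ independent of $K\ge1$,
\begin{equation}\label{tails}
\sum_{n\notin[m/K,Km]}w_n\le\frac Cm\,e^{-K\lambda_L/4},\qquad \max_{n\notin[m/K,Km]}w_n\le\frac C{m^2}\,e^{-K\lambda_L/4}.
\end{equation}

\emph{Step 2: the main range.} For $x\in[m/K,Km]$, define $h(x)$ by $q(h(x))=L/x^2$. Then $h(m)=h$ and $h(x)\asymp h$, and $h(x)$ stays away from $\beta/2$. Put
\[
\cF(x)=x\big(\delta+I(L/x^2)\big)=\delta x+2h(x)L/x-x\Lambda(h(x)).
\]
Proposition \ref{area} applies with tilt $h(n)$ and $a=L+1-n$. As it holds along arbitrary sequences, we get, uniformly in $n\in[m/K,Km]$,
\begin{equation}\label{wn}
w_n\sim\frac{e^{\beta+2h(n)}}{\pi n^2\sqrt{b_0b_2}}\,e^{-\cF(n)},
\end{equation}
where $b_0$ and $b_2$ are evaluated at $h(n)$. By \eqref{ident},
\begin{equation}\label{der}
h'(x)=-\frac{q(h(x))}{b_2x},\qquad\cF'(x)=\delta-\Ll(h(x)),\qquad\cF''(x)=\frac{h(x)\,q(h(x))\,b_0}{b_2\,x}.
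\end{equation}
Hence $\cF(m)=\lambda_L$ and $\cF'(m)=0$. Also $\cF''\asymp s_L^{-2}$ on the whole range, and $\cF''(x)\sim s_L^{-2}$ when $x\sim m$.

\emph{Step 3: summation.} We have $s_L\to\infty$ and $s_L/m\asymp\lambda_L^{-1/2}\to0$. Laplace's method, with \eqref{tails} for a fixed $K>4$, gives \eqref{lclt} and
\[
\tZ_{L,\beta}\sim\frac{e^{\beta+2h}\sqrt{2\pi}\,s_L}{\pi m^2\sqrt{b_0b_2}}\,e^{-\lambda_L}.
\]
Substituting \eqref{col} and $hb_0=\Ll'(h)$ gives Theorem \ref{thmZ}(3).

In particular $\tZ_{L,\beta}\asymp m^{-1}\lambda_L^{-1/2}e^{-\lambda_L}$. Moreover $\cF(um)/\lambda_L-1\to J(u)$ locally uniformly. When $\beta_*=\beta_c$, this follows from $\delta\sim\sigma^2h^2/2$, $q\sim\sigma^2h/6$, and $I(x)\sim6x^2/\sigma^2$ as $x\to0$. Thus \eqref{wn} gives
\[
P_{L,\beta}(N=n-1)=m^{-1}e^{-\lambda_L(J(n/m)+o(1))}
\]
uniformly for $n/m$ in compact subsets of $(0,\infty)$. Since \eqref{tails} gives exponential tightness, the large deviation principle follows. \qed

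\subsection{Proof of Theorem \ref{main}}\label{proofmain}
By \eqref{lclt}, it suffices to find the limit of the envelopes conditionally on $N=n-1$, along any sequence with $(n-m)/s_L\to z\in\mathbb R$. By \eqref{rep}, the conditional law of $V$ is $\bP(\cdot\,|\,V_n=0,G_n=L+1-n)$. Proposition \ref{area} gives
\[
n^{-1/2}\big(|V|_{ns}-n\gamma_{h(n)}(s),\ Y_{ns}\big)_s\Rightarrow(\xi^c,\xi').
\]
It remains to change the centering. By \eqref{der}, \eqref{col} and the identity $4q/h=b_0-4b_2$,
\[
\sqrt n\,(h(n)-h)=-(z+o(1))\sqrt{\frac q{hb_0b_2}}\ \longrightarrow\ -\frac z2\sqrt{\frac1{b_2}-\frac4{b_0}} .
\]
Since $\partial_h\gamma_h=2\phi_1$, we obtain, uniformly on $[0,1]$,
\[
\sqrt n\,(\gamma_{h(n)}-\gamma_h)\to-z\sqrt{\frac1{b_2}-\frac4{b_0}}\;\phi_1 .
\]
The theorem now follows from $\cE^\pm=\frac12(Y\pm|V|)$. \qed

\section{Scaling limits in the critical regime}

We prove Theorems \ref{thmZ}(2) and \ref{other}(2). Here we take $h=0$, so that $W^n(s)=n^{-1/2}|V|_{ns}$ and $(\xi^0,\xi')=\sigma(B^0,B)$. For an early functional $F$, put
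\[
\rho_n(a)=n^2\,\bE\big[F(W^n,Y^n);V_n=0,G_n=a\big].
\]
Apply Fourier inversion as in \eqref{inv}. The same domination holds. By Lemma \ref{bridge}, $\sqrt n\,\bE[F(W^n,Y^n)e^{i\tau G_n/n^{3/2}};V_n=0]$ converges to the Fourier transform of the measure
\[
(2\pi\sigma^2)^{-1/2}\;\E\Big[F(\sigma|B^0|,\sigma B)\,;\ \sigma\!\int_0^1|B^0|\in\cdot\,\Big].
\]
This measure therefore has a bounded continuous density $\rho$, and
\[
\sup_a|\rho_n(a)-\rho(a/n^{3/2})|\to0 .
\]

Let $f$ be bounded and continuous, and put $t_n=n/L^{2/3}$. By \eqref{rep},
\[
L^{2/3}\tZ_{L,\beta}\,E_{L,\beta}\big[f(t_n)F(W^n,Y^n)\big]=\frac{e^\beta}{L^{2/3}}\sum_{n=2}^{L+1}t_n^{-2}e^{-\theta_Lt_n}f(t_n)\,\rho_n(L+1-n).
\]
Fix $K$ and apply \eqref{up3} with $\mu=K/L$:
\[
|\rho_n(L+1-n)|\le C\min\big(e^{-ct_n^{-3/2}},\,e^{K-cK^{2/3}t_n}\big).
\]
For $K$ large, depending on $\theta$, this dominates the Riemann sum. The sum thus converges to
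\[
e^{\beta_c}\int_0^\infty t^{-2}e^{-\theta t}f(t)\,\rho(t^{-3/2})\,dt=\frac{2e^{\beta_c}}{3\sigma\sqrt{2\pi}}\,\E\big[\cT^{1/2}e^{-\theta\cT}f(\cT)\,F(\sigma|B^0|,\sigma B)\big],
\]
where we changed variables to $u=t^{-3/2}$. Taking $f=F=1$ shows that $\mathbb P_\theta$ is well defined and proves Theorem \ref{thmZ}(2). General $f$ and $F$, together with Section \ref{bridges}, prove Theorem \ref{other}(2). \qed

\end{document}
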